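\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newcommand{\bdy}{\partial}
\newcommand{\GA}{{\mathbb{G}_A}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\lk}{\operatorname{lk}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\begin{document}
\title{Hyperbolic semi-adequate links via crossing bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futer, Kalfagianni, and Purcell found a condition on a semi-adequate diagram
that forces the link to be hyperbolic. We give a short proof of their theorem.
In place of a polyhedral decomposition, it uses Menasco's crossing bubbles and
a count of the leaves of a tree.
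\end{abstract}

\maketitle

\section{Introduction}

Thurston's work turns the hyperbolicity of a link into a question about
surfaces in its complement, but it does not say how to read the answer from a
diagram. For alternating diagrams, this was done by Menasco \cite{menasco}.
This paper concerns the much larger class of \emph{semi-adequate} diagrams,
which Lickorish and Thistlethwaite introduced in order to study link
polynomials \cite{lt}.

Such a diagram comes with a \emph{state graph}, which has an edge for each
crossing and no loops of length one. The diagram satisfies the \emph{2--edge
loop condition} if parallel edges of this graph always come from a common twist
region. Section~\ref{sec:background} has the full definitions. Our goal is a new
proof of the main theorem of \cite{fkp}.

\begin{theorem}[Futer--Kalfagianni--Purcell]\label{thm:main}
Let $D$ be a connected, prime, semi-adequate diagram of a link $K$. If $D$
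satisfies the 2--edge loop condition and has two or more twist regions, then
$K$ is hyperbolic.
\end{theorem}

As explained in \cite{fkp}, the theorem extends Menasco's criterion and applies
to prime closed positive braids with all exponents at least $3$. The loop
condition cannot be dropped, since the $(3,4)$ torus knot has a diagram
satisfying the other hypotheses.

\subsection{The two proofs}
The only earlier proof we know is the original one. It starts from the ideal
polyhedral decomposition of a state surface complement, built in Chapters 2--4
of the monograph \cite{guts}. An essential torus is cut into normal annuli of two
kinds. One kind is handled by a structure theorem and a computation of Seifert
invariants, and the other by the seven-case classification of essential product
disks in \cite[Chapter 6]{guts}. Seifert fibered complements are then excluded
using guts, the Gromov norm, the Turaev genus, and Menasco's theorem.

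None of these results is used here. We intersect an essential sphere or torus
with the projection sphere. The state circles are dual to a tree, so each curve
of intersection traces a closed walk in a tree, and has to turn back at least
twice. Adequacy allows at most two turns for each saddle or puncture. After a
small correction, these two facts show that the punctured surface has $\chi\le0$.
So all the estimates are sharp, and inspecting one outermost region gives a
contradiction. The Seifert fibered case reduces to showing that the state surface
is not a fiber, which can be seen from its Seifert form. Beyond textbook
material, we quote only the three results in \S\ref{subsec:quoted}.

\subsection{Related work}
The position of surfaces in Section~\ref{sec:position} is that of Menasco
\cite{menasco} and Menasco--Thistlethwaite \cite{mt}, with one extra condition.
Lemma~\ref{lem:innermost} adapts Menasco's innermost curve argument. Our chords
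and regions are essentially the non-prime arcs and polyhedral regions of
\cite{guts}. The count of turns was suggested by the way Gabai \cite{gabai} and
Ozawa \cite{ozawa} cut surfaces along the spheres of a Murasugi sum.

Crossing bubbles have been applied to other non-alternating families.
Lazarovich, Moriah, and Pinsky distribute Euler characteristic among
intersection curves to treat highly twisted diagrams \cite{lmp}. Riley and Taylor
use bubbles for their raccoon diagrams, some of which are adequate \cite{rt}.

\subsection{Organization}
Section~\ref{sec:background} fixes terminology and constructs the tree. In
Section~\ref{sec:position} we put spheres and tori in good position, and in
Section~\ref{sec:turns} we count turns. Section~\ref{sec:outermost} shows that $K$ is
non-split, prime, and atoroidal. Section~\ref{sec:seifert} excludes Seifert
fibrations and finishes the proof of Theorem~\ref{thm:main}.

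%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and tools}\label{sec:background}

This section collects the planar notions that we need, and states the results
that we take from the literature.

\subsection{Definitions}
Diagrams are drawn on a sphere $S^2\subset S^3$. A diagram is \emph{prime} if every
simple closed curve meeting it transversely in two points has a side without
crossings. A \emph{twist region} is a maximal alternating chain of bigon faces
placed end to end, or a crossing that lies on no bigon.

At a crossing, turn the overstrand counterclockwise onto the understrand. We
call the two quadrants that it sweeps out \emph{lateral}, and the other two
\emph{axial}. The \emph{$A$--resolution} is the smoothing that merges the lateral
quadrants. Resolving every crossing in this way gives the \emph{state circles}.
At each crossing, we join the two smoothed strands by a very short
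\emph{segment}. The lateral quadrants lie on the two sides of the segment, and
the axial quadrants lie across the circles at its two ends. Circles and segments
form a graph $H_A$, which agrees with $D$ away from the crossings and has the
same faces.

\begin{define}
The \emph{state graph} $\GA$ has the state circles as vertices and the segments
as edges. The diagram is \emph{$A$--adequate} if no segment joins a circle to
itself, and \emph{semi-adequate} if it or its mirror image is $A$--adequate.

The \emph{2--edge loop condition} asks that any two segments joining the same
pair of circles be parallel segments of one twist region. In other words, the
segments joining two given circles can be listed as $x_1,\dots,x_c$, where $x_i$
and $x_{i+1}$ have a bigon of $D$ between them. We call this list a \emph{row}.
\end{define}

\begin{convention}
From now on, $D$ and $K$ are as in Theorem~\ref{thm:main}. After a reflection, we
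may assume that $D$ is $A$--adequate and that the loop condition holds for $\GA$.
\end{convention}

\subsection{Planar toolbox}
Since $D$ is connected, the faces of $H_A$ are disks. One face may run along the
same circle several times, and we subdivide the faces to prevent this.

A \emph{chord} is an arc in a face, away from the crossings, with both ends on one
state circle. Given a set of disjoint chords, a \emph{wall} is a state circle
together with its chords. The components of the complement of the walls are
\emph{regions}. The segments cut the regions into disks, called \emph{cells}. The
boundary of a cell consists of segments alternating with paths in walls, which
we call the \emph{borders} of the cell.

Begin with no chords. Whenever a cell has two borders on the same wall, join
them by a new chord. Each of the two resulting cells has fewer borders than the
old one, so the process stops. We fix the resulting chords. Thus
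\begin{equation}\label{eq:border}
\text{\emph{each cell has at most one border on each wall.}}
\end{equation}
The bigons of a row receive no chords, so they are cells.

Let $\T$ be the graph whose vertices are the walls and the regions, with each wall
joined to the regions adjacent to it. The walls are disjoint connected graphs in
$S^2$, and each complementary disk of a wall contains exactly one region adjacent
to that wall. Hence $\T$ is a tree.

\subsection{Quoted results}\label{subsec:quoted}
Let $X$ be the exterior of $K$. Cap off the state circles with disjoint disks
below $S^2$, and attach a half-twisted band along each segment. This gives the
\emph{state surface} $S_A$, which spans $K$ and has $\GA$ as a spine.

\begin{enumerate}[(Q1)]
\item If $X$ is irreducible and every incompressible torus in $X$ is boundary
parallel, then $K$ is hyperbolic or $X$ is Seifert fibered (Thurston
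\cite{thurston}).
\item For a connected $A$--adequate diagram, the frontier of a regular
neighborhood of $S_A$ in $X$ is incompressible and boundary incompressible (Ozawa
\cite[Theorem 2.8]{ozawa}).
\item In a compact, irreducible Seifert fibered manifold, a connected, two-sided,
incompressible, boundary incompressible surface with $\chi<0$ is isotopic to a
horizontal surface. Hence it cuts the manifold into $I$--bundles, whose horizontal
boundary consists of the two copies of the surface (see
\cite[Section 1.2]{hatcher}).
\end{enumerate}
These are used only in Section~\ref{sec:seifert}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spheres, tori, and saddles}\label{sec:position}

In this section we put a surface into Menasco's standard position. The arguments
are familiar. We include them because we also need to control the chords.

\begin{define}
A \emph{trivial ball} is a ball whose intersection with $K$ is one unknotted arc.
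We call a surface $F\subset S^3$ \emph{essential} in the following three cases.
\begin{enumerate}[(a)]
\item $F$ is a sphere that misses $K$ and has components of $K$ on both sides.
\item There is no surface of type (a), and $F$ is a sphere that meets $K$
transversely in two points, called \emph{punctures}, and bounds no trivial ball.
\item There is no surface of type (a) or (b), and $F$ is an incompressible torus
in $X$ that is not boundary parallel.
\end{enumerate}
\end{define}

\begin{lemma}\label{lem:surgery}
Let $F$ be essential. Let $E$ be a disk with $E\cap F=\bdy E$ that meets $K$
transversely in at most one point, interior to $E$. Then surgery along $E$ gives
two surfaces, of which one is essential and the other is a sphere.
\end{lemma}

\begin{proof}
Suppose that $\bdy E$ does not separate $F$. Then $F$ is a torus, $E$ meets $K$, and
the surgery gives a twice-punctured sphere, which bounds a trivial ball. We
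recover $F$ by tubing along the arc of $K$ inside or outside this ball. So $F$ is
compressible or boundary parallel, a contradiction.

Thus $\bdy E$ bounds a disk in $F$. Recall that a sphere meets $K$ an even number of
times. In case (a), it follows that $E$ misses $K$, and one of the new spheres still
splits $K$. In cases (b) and (c), if $E$ misses $K$, then one new surface bounds a
ball that misses $K$, and the other is isotopic to $F$. If $E$ meets $K$, we are in
case (b), and $E$ cuts one side of $F$ into two balls. One of these is not trivial.
Its complement is not trivial either, because it has the other side of $F$ as a
summand.
\end{proof}

Put a small ball, or \emph{bubble}, around each crossing, containing the segment
and missing the chords. Arrange $K$ to lie in $S^2$ outside the bubbles, with
overstrands on their upper hemispheres and understrands on their lower
hemispheres. Replacing the equatorial disks of the bubbles by the upper or lower
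hemispheres turns $S^2$ into spheres $S_+$ and $S_-$. Let $B_+$ be the ball above
$S_+$, and $B_-$ the ball below $S_-$.

After an isotopy preserving $K$, a surface $F$ is transverse to $S_\pm$ and to the
chords, has its punctures away from bubbles and chords, and meets each bubble in
parallel \emph{saddles}. There is one saddle for each point where $F$ meets the
vertical axis of the bubble. A saddle has a \emph{corner} in each quadrant. The
corners divide its boundary into four \emph{passes}: two on the upper hemisphere,
on either side of the overstrand, and two on the lower hemisphere, on either
side of the understrand.

The components of $F\cap S_+$ and $F\cap S_-$ are the \emph{upper} and \emph{lower
curves}. We project them vertically to $S^2$. Curves of the same kind, upper or
lower, are then simple and disjoint. They miss the segments, and they cross $D$
once on each pass, once at each puncture, and nowhere else.

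\begin{lemma}\label{lem:position}
If there is an essential surface, then there is one, $F$, such that:
\begin{enumerate}
\item $F$ meets $B_+$ and $B_-$ in disks, and every curve meets $D$;
\item no curve contains two passes of the same bubble;
\item no curve crosses the same chord twice;
\item a curve that meets an edge of $D$ at a puncture meets that edge nowhere else.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the number of saddles, $a$ the number of points of $F$ on chords, and $n$
the number of curves. Choose an essential $F$ minimizing $(v,a,n)$
lexicographically. By symmetry, it suffices to treat upper curves.

(1) No essential surface lies inside $B_+$. If $F\cap B_+$ has components other than
disks, take an innermost curve among their boundaries. Its innermost disk, pushed
into $B_+$ past the disk components, is a disk $E$ as in Lemma~\ref{lem:surgery}.
Both new surfaces meet $S_+$: one that did not would be the sphere, and the chosen
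component would be a disk. So the essential one has smaller complexity, a
contradiction. A curve that misses $D$ is both upper and lower. In that case $F$
is a union of two disks, bounding a ball that misses $K$, which is impossible.

For the other parts, suppose that an upper curve meets an arc $\lambda\subset S_+$
twice. Among pairs of points of $\lambda$ that lie on a common curve, take an
innermost pair, and let $\delta\subset\lambda$ be the arc between them. No curve
crosses the interior of $\delta$, since it would have to do so twice. By (1), there
is a disk $E_\delta\subset B_+$, with interior disjoint from $F$, bounded by $\delta$
and an arc in $F$.

(2) Let $\lambda$ be the arc of the upper hemisphere lying above the understrand.
If $\delta$ misses the overstrand, it joins two adjacent saddles, and is parallel
to the piece of the axis between them. Pushing $F$ across $E_\delta$ and past the axis
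removes both saddles. Otherwise, $\delta$ joins the two upper passes of the top
saddle. Adding to $E_\delta$ the vertical disk between $\delta$ and that saddle gives a
disk that meets $K$ once. Surgery along it removes a point of $F$ from the axis, so
Lemma~\ref{lem:surgery} gives an essential surface with smaller $v$.

(3) Let $\lambda$ be the chord. Pushing $F$ across $E_\delta$ lowers $a$ and preserves $v$.

(4) Let $\lambda$ be the lift to $S_+$ of the part of the edge between the puncture
and the second point. It enters at most one bubble, so by (2), one end of
$\delta$ is a puncture. If both ends are, then $E_\delta$ shows that $F$ cuts off an
unknotted arc of $K$. As $K$ is non-split, $F$ then bounds a trivial ball, a
contradiction. Otherwise $\delta$ ends on the bottom saddle of a bubble. It is then
parallel to the path that follows $K$ to the foot of the axis and climbs the axis
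to that saddle. Pushing $F$ across $E_\delta$ and past this path slides the puncture
through the undercrossing, and lowers $v$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Turns and Euler characteristic}\label{sec:turns}

In this section and the next, we suppose that $F$ is an essential surface as in
Lemma~\ref{lem:position}, and work toward a contradiction. We keep the notation
$v,a,n$, and write $p$ for the number of punctures. The present section uses
neither the primeness of $D$ nor the loop condition.

Take the part of $F\cap S^2$ outside the bubbles, and cut it at the punctures and
the chords. We call the pieces \emph{arcs}. Each arc lies in a cell, and belongs to
one upper curve and one lower curve. Between one arc and the next, a curve crosses
a wall exactly once. We say that the end of the arc \emph{leads} the curve across
that wall.

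An end of an arc is \emph{lateral} if it is a corner in a lateral quadrant. The
remaining ends are \emph{wall ends}. They occur at axial corners, punctures, and
chords, so there are $2(v+p+a)$ of them. An arc is \emph{lateral} if both its ends
are lateral, and \emph{mixed} if exactly one is. Two facts can be read from a
single crossing.

\begin{enumerate}[(A)]
\item A wall end leads both of its curves across the same wall. A lateral end at
a segment $s$ leads its two curves across the two circles joined by $s$. These lie
in different walls, by adequacy.
\item When a curve runs along a pass from the lateral corner to the axial corner,
it has the segment on its left if it is upper, and on its right if it is lower.
\end{enumerate}

\begin{lemma}\label{lem:lateral}
Let $\gamma$ be a curve.
\begin{enumerate}
\item The segments at the two ends of a lateral arc of $\gamma$ lie on opposite sides
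of $\gamma$.
\item Two lateral ends on $\gamma$ in the same cell lead $\gamma$ across different
walls.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (B). For (2), the wall determines a border of the cell, by
\eqref{eq:border}, and (B) determines the end of this border at which the pass
lies. Now apply Lemma~\ref{lem:position}(2).
\end{proof}

\begin{define}
An arc of a curve $\gamma$ is a \emph{turn of $\gamma$} if both its ends lead $\gamma$
across the same wall. The regions and walls met by $\gamma$ form a subtree
$\T_\gamma\subset\T$. For a wall $W$, let $a_\gamma(W)$ be the number of chords of $W$
that $\gamma$ crosses.
\end{define}

\begin{proposition}\label{prop:count}
The surface $F$ is not of type \textup{(a)}. Moreover:
\begin{enumerate}
\item an arc with two wall ends is a turn of both its curves, and a mixed arc is a
turn of exactly one;
\item in each $\T_\gamma$, every region has degree $1$ or $2$, and every wall $W$ has
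degree $a_\gamma(W)+2$;
\item every turn of $\gamma$ lies in a leaf of $\T_\gamma$, and is the only arc of
$\gamma$ in that region.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t$ be the number of pairs $(\gamma,e)$ in which $e$ is a turn of $\gamma$. A lateral
arc is never a turn, by Lemma~\ref{lem:lateral}(2). A mixed arc is a turn of at most
one curve, by (A). So each arc contributes to $t$ at most the number of its wall
ends, and
\[ t\le 2(v+p+a). \]

Next, let $W$ be a wall crossed by $\gamma$. Since $\gamma$ crosses no chord twice, it
crosses the circle of $W$. This circle and the crossed chords cut $S^2$ into
$a_\gamma(W)+2$ disks, and $\gamma$ enters all of them. So $W$ has degree at least
$a_\gamma(W)+2$ in $\T_\gamma$. Hence the leaves of $\T_\gamma$ are regions, and their
number is
\[ 2+\sum_{u\text{ not a leaf}}(\deg u-2)\ \ge\ 2+\sum_W a_\gamma(W). \]
Every arc of $\gamma$ in a leaf is a turn. Each point of $F$ on a chord lies on two
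curves, so summing over $\gamma$ gives
\[ t\ge 2n+2a. \]

Collapsing the saddles to points gives a cell structure on $F$ with $v+p+a$
vertices, $2v+p+a$ edges, and $n$ faces. Therefore
\[ \chi(F)=n-v\le p. \]
This excludes type (a). In types (b) and (c) we have $\chi(F)=p$, so every
estimate above is an equality. That is the content of (1)--(3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An outermost region}\label{sec:outermost}

We now study $F$ in a single region, chosen so that no saddles lie beyond it. The
curves through that region turn out to be very short, and the loop condition
leaves no room for them.

\begin{lemma}\label{lem:punctures}
A curve that meets $D$ in just two points contains no puncture. The surface $F$ has
a saddle. No mixed arc lies in a bigon of a row.
\end{lemma}

\begin{proof}
Since $D$ is prime, the two points lie on one edge, and Lemma~\ref{lem:position}(4)
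applies. If there were no saddles, a curve would meet $D$ in exactly two
punctures, which we have just excluded. A bigon of a row has no axial quadrants and
no chords on its boundary, so a mixed arc in it would end at a puncture. The curve
for which that arc is a turn would cross one edge of the bigon twice, contrary to
Lemma~\ref{lem:position}(4).
\end{proof}

We say that a bubble or saddle belongs to the region containing its segment. Root
the tree $\T$ at a wall. Among the regions that have saddles, let $R$ be one
farthest from the root. Let $W$ be the wall adjacent to $R$ in the direction of the
root, and let $C$ be its circle. The other walls adjacent to $R$ are called
\emph{far}. Thus $R$ is the only region adjacent to a far wall that has saddles.

\begin{lemma}\label{lem:far}
All wall ends in $R$ lead across $W$. If a curve $\gamma$ meets $R$ and crosses a far
wall $W'$, then it has exactly two arcs in $R$. Both run from $W'$ to the same other
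wall, and at least one of them is lateral.
\end{lemma}

\begin{proof}
Let $C'$ be the circle of $W'$. Suppose that $\gamma$ crosses $C'$ exactly $m$ times,
crosses $b$ chords of $W'$, and makes $k\ge1$ excursions from $R$ across $W'$ and back.
The regions adjacent to $W'$, other than $R$, contain no lateral ends. By
Proposition~\ref{prop:count}(1) and (3), each of them that $\gamma$ enters contains
just one arc of $\gamma$, which is a turn. The excursions contain $m+b-k$ arcs
in all, so the degree of $W'$ in $\T_\gamma$ is
\[ (m+b-k)+1=b+2. \]
Thus $m=k+1$. Every excursion crosses $C'$ at least twice, because it crosses no chord
twice. Hence $k=1$ and $m=2$.

If $R$ were a leaf of $\T_\gamma$, then $\gamma$ would meet $D$ in just two points. By
Lemma~\ref{lem:punctures}, both would lie on passes, whose saddles must belong to
$R$. The arc of $\gamma$ in $R$ would then be a lateral turn, which is impossible. So
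$R$ has degree $2$ in $\T_\gamma$, and $\gamma$ has no turn in $R$. As $k=1$, it has exactly
two arcs in $R$, both running from $W'$ to the other neighbor of $R$ in $\T_\gamma$.

In particular, no curve has a turn in $R$ at a far wall. By
Proposition~\ref{prop:count}(1), all wall ends in $R$ lead across $W$, and the
segment at the lateral end of any mixed arc in $R$ has an endpoint on $C$.

Finally, suppose that both arcs of $\gamma$ in $R$ are mixed. Their two segments are
distinct and join $C$ to $C'$, so they lie in one row. Draw the row from left to
right. By (B), the two arcs both lie to the left of their segments, or both to the
right. So one of them lies in a bigon of the row, contradicting
Lemma~\ref{lem:punctures}.
\end{proof}

\begin{lemma}\label{lem:innermost}
Let $\beta$ be a curve with a pass at a segment $s\subset R$, and let $\Delta$ be the
component of $S^2\setminus\beta$ containing $s$. Then $\Delta$ contains a curve of the
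same kind as $\beta$ that has a mixed turn in $R$.
\end{lemma}

\begin{proof}
Since $\beta$ has only one pass at $s$, the opposite pass of the same saddle lies on a
curve inside $\Delta$. Among the curves in $\Delta$ of the same kind as $\beta$ that
have a pass at a segment of $R$, let $\gamma$ be innermost. By the same argument, the
segments of $R$ at which $\gamma$ has passes all lie outside $\gamma$. So $\gamma$ has no
lateral arc in $R$, by Lemma~\ref{lem:lateral}(1). By Lemma~\ref{lem:far}, it crosses no
far wall. Hence an arc of $\gamma$ with a lateral end in $R$ is a mixed turn.
\end{proof}

\begin{theorem}\label{thm:tori}
There is no essential surface. That is, $K$ is non-split and prime, and every
incompressible torus in $X$ is boundary parallel.
\end{theorem}

\begin{proof}
Otherwise we have $F$ and $R$ as above. By Lemma~\ref{lem:innermost}, there is a mixed
arc $e$ in $R$. It is a turn of one of its curves, so its segment $s$ joins $C$ to the
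circle $C'$ of a far wall $W'$. Let $\beta$ be the other curve through $e$. By
Lemma~\ref{lem:far}, $\beta$ has just one more arc $e'$ in $R$, and $e'$ is lateral. Thus
$\beta$ enters $R$ across $W$, follows $e$, and crosses $C'$ at $s$. It returns across $C'$
at a segment $s'$, follows $e'$, and crosses $C$ at a segment $s''$. The three segments
are distinct. By (B), $s$ and $s''$ lie on one side $\Delta$ of $\beta$, and $s'$ lies on the
other.

By \eqref{eq:border}, the part of $\beta$ along $e$ joins the two borders of its cell that
are adjacent to $s$. Draw the row $x_1,\dots,x_c$ of $s$ from left to right, with $C$
below and $C'$ above. Exchanging the words left and right if necessary, we may assume
that $e$ lies to the left of $s$. Since $e$ is not in a bigon of the row, $s=x_1$.

\smallskip
\underline{Case 1:} $s''=x_j$ for some $j\ge2$. By (B), $e'$ lies to the right of
$x_j$, and by \eqref{eq:border}, $\beta$ there joins the two borders adjacent to $x_j$. So
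$\Delta\cap R$ consists of $x_1,\dots,x_j$, the bigons between them, a piece of a cell to
the left of $x_1$, and a piece of a cell to the right of $x_j$. Note that a wall end in
$R$ always leads across $W$ at a point outside the bubbles of $R$. Applying this to $e$,
we see that $\Delta\cap R$ abuts $W$ along an interval that meets no bubbles of $R$ except
those at $x_1,\dots,x_j$.

By Lemma~\ref{lem:innermost}, a curve in $\Delta$ of the same kind as $\beta$ has a mixed
turn $f$ in $R$. The lateral end of $f$ leads across this interval, so by (B), $f$ lies in
the cell to the right of some $x_i$ with $i\le j$. Since $f$ is not in a bigon of the row,
it lies in the piece to the right of $x_j$. But that piece abuts $W$ only inside the
bubble at $x_j$. So $f$ has no wall end, a contradiction.

\smallskip
\underline{Case 2:} $s''$ is not in the row. Then neither is $s'$. Indeed, if $s'=x_i$,
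then $i\ge2$, and by (B) the arc $e'$ lies in the bigon to the left of $x_i$, which
forces $s''=x_{i-1}$.

Let $W_1$ be the wall that $s'$ joins to $W'$, and $W_2$ the wall that $s''$ joins to $W$.
Neither of them is $W$ or $W'$. So they are far walls, and $\beta$ misses them. They lie on
opposite sides of $\beta$, because $s'$ and $s''$ do.

By (A), the other curve through $e'$ is led across $W_1$ and $W_2$. By
Lemma~\ref{lem:far}, it has a second lateral arc in $R$ from $W_1$ to $W_2$. By
Lemma~\ref{lem:lateral}(2), the cell $Q$ of this arc does not contain $e'$. Since $Q$ has
borders on $W_1$ and $W_2$, the curve $\beta$ must run through $Q$ and separate them, and
it can only do so along $e$. But there $\beta$ joins the two borders adjacent to $s$, and
so leaves all other borders on one side. This is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
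\section{Seifert fibered exteriors}\label{sec:seifert}

It remains to show that $X$ is not Seifert fibered. This is where we use the
hypothesis that $D$ has more than one twist region.

\begin{lemma}\label{lem:graph}
The graph $\GA$ contains a simple cycle of length at least $3$, and $\chi(\GA)<0$.
\end{lemma}

\begin{proof}
Suppose that all the segments at some circle lie in one row. That circle bounds an
empty disk. The union of this disk with the row and its bigons has a neighborhood
whose boundary meets $D$ twice. By primeness, the row contains every crossing, so $D$
has only one twist region. Hence each vertex of $\GA$ has at least two distinct
neighbors. This gives the cycle, and shows that $\chi(\GA)<0$ unless $\GA$ is itself a
cycle. In that case every state circle bounds a bigon of $D$, and again there is only
one twist region.
\end{proof}

The next lemma is a special case of the fibering criterion of \cite{guts, futer}. We
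give a direct proof from the Seifert matrix, in the spirit of Murasugi
\cite{murasugi}.

\begin{lemma}\label{lem:fiber}
The surface $S_A$ is not a fiber of a fibration of $X$ over the circle.
\end{lemma}

\begin{proof}
Let $z$ be the cycle from Lemma~\ref{lem:graph}. Since $\T$ is a tree, its segments all
lie in one region $R$. They belong to the plane graph $G$ whose edges are the segments of
$R$ and whose faces are the cells of $R$. Take a row containing an edge of $z$, and let
$Q,Q'$ be the cells at its two ends. The path from $Q$ to $Q'$ across the row crosses $z$
once, and crosses each 2--edge loop an even number of times. So $Q\ne Q'$, and no 2--edge
loop separates $Q$ from $Q'$.

The disks and bands of $S_A$ corresponding to $G$ form a checkerboard surface $S_R$, and
$S_A$ is an iterated Murasugi sum of such surfaces (compare \cite{ozawa}). The Seifert
matrix of a Murasugi sum is block triangular. If $S_A$ is a fiber, then it is orientable
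with unimodular Seifert form, so the same holds for $S_R$.

Each band of $S_R$ is vertical at its midpoint. Direct its edge $s$ so that the positive
side of the band faces right, and let $\ell(s)$ and $r(s)$ be the cells to the left and
right of $s$. As all bands twist the same way, every vertex of $G$ is a source or a sink.
The counterclockwise boundaries $c_P$ of the cells $P$ generate $H_1(S_R)$, with the one
relation $\sum c_P=0$. The positive push-off $c_P^+$ can be pulled into $P$, except that it
loops once around each edge with $\ell(s)=P$, always in the same sense. So for
$y=\sum y_Pc_P$ we have, up to an overall sign,
\[ \lk(c_P^+,y)=L(P):=\sum_{\ell(s)=P}\bigl(y_P-y_{r(s)}\bigr). \]

By unimodularity, there are integers $y_P$ with $L(Q)=1$, $L(Q')=-1$, and $L=0$ on all
other cells. They are not all equal. Let $U$ be the set of cells where $y_P$ is largest.
The cycle $\sum_{P\in U}c_P$ is non-zero. Since every vertex is a source or a sink, it has
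coefficient $+1$ on some number $h\ge1$ of edges, and $-1$ on $h$ others. The former are
the edges with $\ell(s)\in U$ and $r(s)\notin U$, so
\[ h\le\sum_{P\in U}L(P)\le1. \]
Thus $h=1$, $Q\in U$, and $Q'\notin U$. So the boundary of $U$ is a 2--edge loop separating
$Q$ from $Q'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:tori} and (Q1), it suffices to show that $X$ is not Seifert fibered.
Suppose that it is. By Lemma~\ref{lem:graph}, $\chi(S_A)<0$.

If $S_A$ is orientable, then by (Q2) and (Q3), cutting $X$ along $S_A$ gives
$S_A\times I$. This contradicts Lemma~\ref{lem:fiber}.

If $S_A$ is non-orientable, then the frontier of its regular neighborhood $N$ is connected.
By (Q2) and (Q3), the closure of $X\setminus N$ is an $I$--bundle whose vertical boundary is
the closure of $\bdy X\setminus N$. This boundary consists of one annulus on each torus of
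$\bdy X$. So the zero section of the bundle can be joined to $S_A$ by annuli in $\bdy X$.
The result is a closed, non-orientable surface embedded in $S^3$, which is impossible.
\end{proof}

\end{document}
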